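\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\renewcommand{\paragraph}[1]{\vspace{6pt}\noindent\textbf{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Codim}{\mathrm{Codim}}
\newcommand{\Loss}{\mathrm{Loss}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
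\DeclareMathOperator{\dom}{dom}

\title{Inherited correspondences for arbitrary graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS_G$ be the space of matrices supported on the edges of a graph $G$. Li, Qiao, Wigderson, Wigderson and Zhang (\emph{Israel J. Math.}, 2023) found three graph properties for which the number of edges that must be deleted from $G$ to reach the property equals the least codimension of a subspace of $\cS_G$ with a corresponding basis-free property. They asked for a general theory of such \emph{inherited correspondences}.

We prove an approximate inherited correspondence for \emph{every} monotone property of bipartite or loopless directed graphs, over every finite field $\F_q$. Each property has a canonical linear-algebraic analog, and if codimension $c$ suffices for the analog, then $q^{O(c^2)}$ edge deletions suffice for the property, however large the graph is. This bound has the right shape: for some properties, every analog loses $q^{c^{\Omega(1)}}$. Over algebraically closed fields of positive characteristic, there is no bound in terms of $c$ at all.

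We also identify two general settings with no loss. Over infinite fields, we determine the graphs on which all Zariski closed properties are exactly inherited, for each of the three natural group actions. Over $\C$, every monotone property of bipartite graphs is exactly inherited under unitary changes of bases.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $G\subseteq[m]\times[n]$ be a bipartite graph, identified with its edge set, and let $\F$ be a field. The \emph{graphical matrix space} $\cS_G\leq\M(m\times n,\F)$ is spanned by the elementary matrices $\E_{i,j}$ with $(i,j)\in G$. The same definition applies to a directed graph $G\subseteq[n]\times[n]$.

Li, Qiao, Wigderson, Wigderson and Zhang~\cite{LQW} paired three graph properties with properties of matrix spaces: bounded matching number with bounded rank, acyclicity with nilpotency, and failure of strong connectivity with reducibility. In each case, the largest subspace of $\cS_G$ with the linear-algebraic property is no larger than the largest subgraph of $G$ with the graph property. They called this an \emph{inherited correspondence}. Taking $G$ complete gives classical theorems of Dieudonn\'e~\cite{Die} and Gerstenhaber~\cite{Ger}.

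Their three proofs are tailored to the three properties. In~\cite[Section 1.7]{LQW} they ask which graph properties have linear-algebraic analogs, and which of the resulting correspondences are inherited. We study these questions for all monotone properties at once. Since the properties are arbitrary, everything comes down to how much more a change of bases can do than a relabeling of vertices. Our main result bounds this difference.

\begin{theorem}\label{thm:two-graphs}
Let $G,H\subseteq[m]\times[n]$ and $\F=\F_q$. Suppose that $A\cS B^t\leq\cS_H$ for some subspace $\cS\leq\cS_G$ of codimension $c$ and some invertible matrices $A,B$. Then one can delete at most $c^2q^{4c^2}$ edges from $G$ so that the remaining graph is isomorphic to a subgraph of $H$.
\end{theorem}

The case $c=0$ is the bipartite form of the embedding theorem in~\cite[Section 6.1]{LQW}. The bound in \cref{thm:two-graphs} does not depend on $m$, $n$, or the degrees of the graphs. We show that it must grow exponentially with $c$, and that it must depend on $q$ even for a fixed $c$.

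\subsection{Main results}

As in~\cite{LQW}, there are three group actions to consider. For bipartite graphs the action is \emph{equivalence}, $X\mapsto AXB^t$. For directed graphs it is either \emph{congruence}, $X\mapsto AXA^t$, or \emph{conjugation}, $X\mapsto AXA^{-1}$. Isomorphisms of bipartite graphs preserve the two sides.

\begin{definition}
A \emph{graph property} $P$ is a family of graphs that contains the edgeless graphs and is closed under isomorphism and edge deletion. A \emph{linear property} $Q$ is a family of matrix spaces that contains the zero spaces and is closed under the action and under taking subspaces. We call $Q$ an \emph{analog} of $P$ if $G\in P\Leftrightarrow\cS_G\in Q$ for all $G$.

Let $\Del_P(G)$ be the least number of edges whose deletion puts $G$ in $P$. Let $\Codim_Q(G)$ be the least codimension of a subspace of $\cS_G$ that lies in $Q$.
\end{definition}

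An analog is what~\cite{LQW} calls a basic correspondence. It always satisfies $\Codim_Q(G)\leq\Del_P(G)$, and the correspondence is \emph{inherited on $G$} if equality holds.

Given $P$, let $Q_P$ consist of the spaces that the action can move into $\cS_H$ for some $H\in P$. For equivalence and congruence, $Q_P$ is an analog of $P$ over every field (see \cref{sec:prelim}). Every analog $Q$ contains $Q_P$, so
\begin{equation}\label{eq:chain}
\Codim_Q(G)\leq\Codim_{Q_P}(G)\leq\Del_P(G).
\end{equation}
Thus no analog comes closer to being inherited than $Q_P$. We call it the \emph{canonical analog}.

\subsubsection{Arbitrary properties over finite fields}

The following theorem contains \cref{thm:two-graphs}, by taking $P$ to be generated by $H$. It is proved in \cref{sec:upper}.

\begin{theorem}\label{thm:upper}
Let $\F=\F_q$, let $P$ be any graph property, and let $c=\Codim_{Q_P}(G)$.
\begin{enumerate}
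\item For equivalence, $c\leq\Del_P(G)\leq c^2q^{4c^2}$.
\item For congruence, if $G$ has no loops, then $c\leq\Del_P(G)\leq 2c^2q^{8c^2}$.
\end{enumerate}
\end{theorem}

For instance, a family of bipartite graphs can be made planar by boundedly many edge deletions if and only if their matrix spaces reach the canonical analog of planarity in bounded codimension. The same holds with any monotone property in place of planarity.

\subsubsection{The loss is necessary}

It was known that a particular analog can fail to be inherited~\cite[Section 6.1]{LQW}. We show in \cref{sec:lower} that for some graph properties \emph{all} analogs fail, and by a wide margin.

\begin{theorem}\label{thm:lower}
Fix any of the three actions. In each of the following cases there are a graph property $P$ and a loopless graph $G$ such that $\Del_P(G)\geq k$, while $\Codim_Q(G)\leq c$ for $Q=Q_P$ and for every analog $Q$ of $P$.
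\begin{enumerate}
\item $\F$ is arbitrary, $c\geq1$, and $k=2^c-1$.
\item $\F\supseteq\F_q$ with $q\geq10^4$, $c=(20d)^{600}$ for an even integer $d\geq10^7$, and $k=q^d$.
\end{enumerate}
\end{theorem}

We have not optimized the constants. For equivalence, let $\Loss_\F(c)$ be the supremum of $\Del_P(G)$ over all $P$ and $G$ with $\Codim_{Q_P}(G)\leq c$. The two theorems determine $\log_q\Loss_{\F_q}(c)$ up to a polynomial.

\begin{corollary}\label{cor:loss}
There is an absolute constant $c_0$ such that, for all prime powers $q$ and all $c\geq c_0$,
\[
q^{c^{1/700}}\leq\Loss_{\F_q}(c)\leq q^{5c^2}.
\]
If $\F$ is algebraically closed of positive characteristic, then $\Loss_\F(c_0)=\infty$.
\end{corollary}

\subsubsection{Exact correspondences}

The loss disappears if we restrict either the property or the group. Call a linear property \emph{closed} if, for each $d$ and each matrix size, the $d$-tuples of matrices whose span has the property form a Zariski closed set. Bounded rank, nilpotency and commutativity are examples.

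\begin{theorem}\label{thm:closed}
Let $\F$ be infinite and let $G$ be a graph. Every closed analog of every graph property is inherited on $G$ if and only if one of the following holds:
\begin{enumerate}
\item the action is equivalence;
\item the action is congruence, and $G$ has no directed cycle of length $2$;
\item the action is conjugation, and $G$ has at most one loop.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unitary}
Let $\F=\C$, and restrict equivalence to unitary $A$ and $B$. Then $\Codim_{Q_P}(G)=\Del_P(G)$ for every graph property $P$ and every bipartite graph $G$.
\end{theorem}

Both are proved in \cref{sec:exact}. There we also note that, for equivalence, every analog gives an \emph{induced} correspondence in the sense of~\cite{LQW}.

\subsection{Perspective: what a change of bases can gain}

An invertible matrix has a permutation in its support, and the embedding theorem of~\cite{LQW} follows by choosing any such permutation. For $c>0$ the choice matters. A matrix can have large rank although its support is covered by a few blocks of rank one. Linear algebra pays once for each block, whereas a permutation pays for each entry it uses. This is the source of the exponential loss.

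To prove \cref{thm:upper}, we label each vertex by a subspace of $\F^c$. We use the labels to cut $A$ and $B$ into nonsingular blocks, and we permute at random inside the blocks. Each pair of blocks turns out to cost at most $c^2$ edges on average. Finiteness of $\F$ is used only to bound the number of labels. This may look like an artifact of the proof, but the second part of \cref{thm:lower} shows that the large supply of subspaces over a large field can really be exploited.

\subsection{Earlier work}

The closest earlier work is~\cite{LQW}, together with the isomorphism theorem of He and Qiao for alternating matrix spaces~\cite{HQ}. The isomorphism results in both papers concern codimension zero. We know of no earlier bound in positive codimension for arbitrary graphs.

The main new results here are \cref{thm:upper,thm:lower}. The proofs of \cref{thm:closed,thm:unitary} are short applications of known methods. Passing to leading entries is Meshulam's technique~\cite{Mes}, and it also underlies algebraic shifting~\cite{Kal}. Draisma, Kraft and Kuttler~\cite{DKK} used degeneration to fixed points to generalize Gerstenhaber's theorem. The unitary argument combines a norm estimate familiar from uncertainty principles~\cite{DS} with Birkhoff's theorem, in the manner of Hoffman and Wielandt~\cite{HW}.

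Our block decomposition is a form of Laplace expansion, closely related to Greene's multiple exchange property~\cite{Gre}. The first lower bound uses the set intersection matrix, a standard example of a matrix whose rank far exceeds its rectangle cover number. The second uses low-rank matrices with a mostly nonzero diagonal and prescribed zeros, as in the work of Haemers~\cite{Hae} and Peeters~\cite{Pee} on minrank.

\subsection{Discussion and open problems}

Our theory is incomplete in three respects. First, we do not know whether $\Loss_\F(c)$ is finite for all $c$ when $\F$ has characteristic zero. The lower bound $2^c-1$ holds there, but the second construction needs finite subfields. Second, for a fixed $q$ there is a gap between $2^c-1$ and $q^{O(c^2)}$. Third, we have no version of \cref{thm:upper} for conjugation. We also do not address the derandomization questions raised in~\cite{LQW}.

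\section{Preliminaries}\label{sec:prelim}

For a matrix $A$, we write $A[R,C]$ for the submatrix with rows $R$ and columns $C$. The symbols $\langle\cdot,\cdot\rangle$ and $\perp$ refer to the standard bilinear form.

\paragraph{Systems and conflicts.}
A \emph{system} consists of $A\in\GL(m,\F)$, $B\in\GL(n,\F)$, and two sets $G,F\subseteq[m]\times[n]$. We think of $F$ as the complement of a target graph $H$. The \emph{matrix of the system} has rows indexed by $F$, columns indexed by $G$, and entries
\[
M\big((i',j'),(i,j)\big)=A(i',i)\,B(j',j).
\]
This is the $(i',j')$ entry of $A\E_{i,j}B^t$. Hence
\begin{equation}\label{eq:kernel}
\{X\in\cS_G\mid AXB^t\in\cS_H\}\text{ has codimension }\rank(M)\text{ in }\cS_G.
\end{equation}

For permutations $\sigma$ of $[m]$ and $\tau$ of $[n]$, a \emph{conflict} is an edge $(i,j)\in G$ with $(\sigma i,\tau j)\in F$. Deleting the conflicts from $G$ leaves a graph isomorphic to a subgraph of $H$. The pair $(\sigma,\tau)$ is \emph{supported} if $A(\sigma i,i)\neq0$ and $B(\tau j,j)\neq0$ for all $i$ and $j$. Supported pairs exist because $A$ and $B$ are invertible. For congruence, we take $B=A$ and $\tau=\sigma$.

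A conflict $(i,j)$ of a supported pair gives the nonzero entry $M((\sigma i,\tau j),(i,j))$. So if $M=0$, a supported pair has no conflicts. This shows that $Q_P$ is an analog of $P$ for equivalence and congruence.

\paragraph{Blocks.}
A \emph{block} of $A$ is a pair $(R,C)$ of nonempty sets such that $A[R,C]$ is square and nonsingular. It is \emph{full} if $A[R,C]$ has no zero entry.

\begin{lemma}\label{lem:laplace}
Let $A$ be invertible. Color its rows with at most $K$ colors, and its columns with at most $K$ colors. Then there are at most $K^2$ blocks $(R,C)$ such that the sets $R$ partition the rows, the sets $C$ partition the columns, and every $R$ and every $C$ is monochromatic.
\end{lemma}
\begin{proof}
For a permutation $\sigma$, let $C_{ab}$ be the set of columns $i$ of color $b$ such that row $\sigma i$ has color $a$, and let $R_{ab}=\sigma(C_{ab})$. Group the terms in the expansion of $\det A$ according to the family $(R_{ab},C_{ab})_{a,b}$. Each group sums to $\pm\prod_{a,b}\det A[R_{ab},C_{ab}]$, and some group has a nonzero sum. Take the nonempty pairs in its family.
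\end{proof}

\section{Arbitrary properties over finite fields}\label{sec:upper}

\subsection{Labeling vertices by subspaces}

Fix a system with $\rank(M)\leq c$. Write $M(f,g)=\langle\alpha_f,\beta_g\rangle$ with $\alpha_f,\beta_g\in\F^c$. Define subspaces of $\F^c$ by
\begin{align*}
U'_{i'}&=\operatorname{span}\{\alpha_{(i',j')}\mid (i',j')\in F\}, &
U_i&=\operatorname{span}\{\beta_{(i,j)}\mid (i,j)\in G\},\\
W'_{j'}&=\operatorname{span}\{\alpha_{(i',j')}\mid (i',j')\in F\}, &
W_j&=\operatorname{span}\{\beta_{(i,j)}\mid (i,j)\in G\},
\end{align*}
where in each case the subscript of the subspace is fixed and the other index varies. A primed label and an unprimed label are non-orthogonal exactly when $M(f,g)\neq0$ for some $f\in F$ at the first vertex and some $g\in G$ at the second.

Let $(R,C)$ be a block of $A$ such that $U'$ is constant on $R$ and $U$ is constant on $C$. Let $(R^*,C^*)$ be a block of $B$ such that $W'$ is constant on $R^*$ and $W$ is constant on $C^*$. Put
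\[
F_0=F\cap(R\times R^*),\qquad G_0=G\cap(C\times C^*).
\]
Call this pair of blocks \emph{live} if $M[F_0,G_0]\neq0$. The key point is that both graphs are sparse on a live pair.

\begin{lemma}\label{lem:live}
If the pair is live, then both blocks are full, $|G_0|\leq c|C^*|$, and $|F_0|\leq c|R|$.
\end{lemma}
\begin{proof}
Denote the four constant labels by $U',U,W',W$. A nonzero entry of $M[F_0,G_0]$ shows that each of $U',W'$ is non-orthogonal to each of $U,W$.

Let $i'\in R$ and $i\in C$. Since $U'_{i'}\not\perp U_i$, some entry $M((i',j'),(i,j))$ is nonzero, so $A(i',i)\neq0$. Thus $(R,C)$ is full. In the same way, $W'\not\perp W$ shows that $(R^*,C^*)$ is full.

Now fix $j\in C^*$, and let $N=\{i\in C\mid(i,j)\in G\}$. For each $i'\in R$ we have $U'_{i'}\not\perp W_j$. So we can choose $f(i')=(i',j')\in F$ with $B(j',j)\neq0$, where $j'$ need not lie in $R^*$. Consider the submatrix of $M$ with rows $f(i')$ for $i'\in R$, and columns $(i,j)$ for $i\in N$. It is $A[R,N]$ with each row multiplied by a nonzero scalar. Its columns are independent because $A[R,C]$ is nonsingular. Hence $|N|\leq c$, and summing over $j$ gives $|G_0|\leq c|C^*|$.

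Finally, fix $i'\in R$, and let $N'=\{j'\in R^*\mid(i',j')\in F\}$. For each $j\in C^*$, use $U'_{i'}\not\perp W_j$ to choose $g(j)=(i,j)\in G$ with $A(i',i)\neq0$. The submatrix of $M$ with rows $(i',j')$ for $j'\in N'$, and columns $g(j)$ for $j\in C^*$, is $B[N',C^*]$ with each column multiplied by a nonzero scalar. Its rows are independent, so $|N'|\leq c$. Summing over $i'$ gives $|F_0|\leq c|R|$.
\end{proof}

\subsection{The approximate inherited correspondence}

\paragraph{\cref{thm:upper}, restated.}
\textit{Let $\F=\F_q$ and $c=\Codim_{Q_P}(G)$. Then $c\leq\Del_P(G)\leq c^2q^{4c^2}$ for equivalence. For congruence and loopless $G$, we have $c\leq\Del_P(G)\leq2c^2q^{8c^2}$.}

\begin{proof}
The lower bound is~\eqref{eq:chain}. By~\eqref{eq:kernel}, there is a system with $\rank(M)\leq c$ in which $F$ is the complement of some $H\in P$. It suffices to find permutations with few conflicts. Every subspace of $\F_q^c$ is the row space of a $c\times c$ matrix, so there are at most $K=q^{c^2}$ possible labels.

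\paragraph{Equivalence.}
Apply \cref{lem:laplace} to $A$, coloring rows by $U'$ and columns by $U$. Apply it also to $B$, using $W'$ and $W$. Define $\sigma$ separately on each block $(R,C)$ of $A$. If the block is full, take a uniformly random bijection $C\to R$. Otherwise, fix a bijection that uses only nonzero entries of $A$, which exists by nonsingularity. Define $\tau$ from $B$ in the same way, and make all random choices independently.

The pair $(\sigma,\tau)$ is always supported. Hence every conflict gives a nonzero entry of $M$, and so lies in the set $G_0$ of a live pair of blocks. Both blocks of a live pair are full, by \cref{lem:live}. A given $g\in G_0$ is therefore sent to a given $f\in F_0$ with probability $1/(|R||C^*|)$. The expected number of conflicts in $G_0$ is
\[
\frac{|F_0|\,|G_0|}{|R|\,|C^*|}\leq c^2.
\]
There are at most $K^4$ pairs of blocks, so some outcome has at most $c^2q^{4c^2}$ conflicts.

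\paragraph{Congruence.}
Now $B=A$. Color row $i'$ by $(U'_{i'},W'_{i'})$ and column $i$ by $(U_i,W_i)$. \Cref{lem:laplace} gives at most $K^4$ blocks, and \cref{lem:live} applies to every ordered pair of them, including a block paired with itself. Choose $\sigma$ as above and put $\tau=\sigma$.

For two different blocks the calculation is unchanged. For a full block of size $r$ paired with itself, an arc with distinct ends is sent to any given pair with probability at most $1/(r(r-1))\leq2/r^2$. As $G$ has no loops, each of the at most $K^8$ ordered pairs of blocks contributes at most $2c^2$ conflicts in expectation.
\end{proof}

\begin{example}
Loops must be excluded in the second part. Let $q$ be odd, let $n$ be a power of $2$, let $P$ be the property of having no loops, and let $G$ consist of $n$ loops. If $A$ is a Sylvester--Hadamard matrix, then $A$ is invertible and every diagonal entry of $A\diag(x)A^t$ equals $\sum_ix_i$. So $\Codim_{Q_P}(G)\leq1$, while $\Del_P(G)=n$.
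\end{example}

\section{The loss is necessary}\label{sec:lower}

\subsection{Forcing the permutations to be supported}

We first reduce \cref{thm:lower} to a statement about supported pairs.

\begin{lemma}\label{lem:force}
Suppose a system has $\rank(M)\leq c$, and every supported pair has at least $k\geq1$ conflicts. Then the conclusion of \cref{thm:lower} holds with these values of $c$ and $k$, for all three actions.
\end{lemma}
\begin{proof}
Let $H$ be the complement of $F$. We enlarge $G$ and $H$ to bipartite graphs $\hat G$ and $\hat H$ on a common vertex set. Call the original vertices \emph{old}.

For each old left vertex $i$, add $k+1$ right vertices, called the \emph{guards} of $i$. Join each of them to $i$ in $\hat G$, and to every $i'$ with $A(i',i)\neq0$ in $\hat H$. Add $k+1$ left guards for each old right vertex in the same way, using $B$. List all the guards as $z_1,\dots,z_N$, and put $\Delta=N+m+n$ and $L=\Delta+k$. Attach $tL$ new leaves to $z_t$, the same ones in both graphs.

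Extend $A$ and $B$ by identity matrices on the new vertices. The elementary matrix of each new edge of $\hat G$ is then sent into $\cS_{\hat H}$, and those of the old edges stay within the old rows and columns. So the new system's matrix is $M$ padded with zeros, and it has rank at most $c$.

Suppose some pair of permutations sends fewer than $k$ edges of $\hat G$ outside $\hat H$. The guard $z_t$ has degree at least $tL$ in $\hat G$. Its image thus has degree greater than $tL-k=(t-1)L+\Delta$ in $\hat H$. In $\hat H$, non-guards have degree at most $\Delta$, and $z_s$ has degree at most $sL+\Delta$. So $z_t$ is sent to some $z_s$ with $s\geq t$. By injectivity, every guard is fixed.

For an old left vertex $i$, at least two of the $k+1$ edges to its guards are sent into $\hat H$. The image of $i$ is therefore adjacent in $\hat H$ to two guards of $i$. It cannot be a leaf, so it is an old vertex $i'$ with $A(i',i)\neq0$. The same holds on the right. Hence our permutations restrict to a supported pair on the old vertices. That pair has at least $k$ conflicts, a contradiction.

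Let $P$ consist of the edgeless graphs and the graphs isomorphic to spanning subgraphs of $\hat H$. We have shown that $\Del_P(\hat G)\geq k$. By~\eqref{eq:kernel} and~\eqref{eq:chain}, $\Codim_Q(\hat G)\leq c$ for $Q_P$ and for every analog $Q$. This proves the lemma for equivalence.

For the other actions, direct all edges from left to right. Congruence by $\diag(A,B)$ and conjugation by $\diag(A,(B^t)^{-1})$ both act on the upper right corner as $X\mapsto AXB^t$, where $A,B$ are the extended matrices. So the codimension bound persists. If a permutation of all the vertices sends an arc of $\hat G$ into $\hat H$, then it keeps both ends of that arc on their own sides. Its restriction to the ends of such arcs extends to a side-preserving permutation. So the deletion bound persists too.
\end{proof}

\subsection{An exponential loss over every field}

\begin{proof}[Proof of \cref{thm:lower}, part 1]
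Index the left vertices by the nonempty subsets of $[c]$, and the right vertices by $[c]$. Let $B$ be the identity matrix. Let $A(x,y)=1$ if $x\cap y\neq\emptyset$, and $A(x,y)=0$ otherwise. By inclusion--exclusion,
\[
A(x,y)=\sum_{\emptyset\neq z\subseteq x\cap y}(-1)^{|z|+1}.
\]
Thus $A=ZDZ^t$, where $Z$ is the unitriangular inclusion matrix and $D$ is diagonal with entries $\pm1$. In particular, $A$ is invertible over every field.

Put $G=F=\{(x,s)\mid s\in x\}$. The entry $M((x,s),(y,t))$ is $0$ if $s\neq t$. If $s=t$, then $s\in x\cap y$ and the entry is $1$. So $\rank(M)=c$.

In a supported pair, $\tau$ is the identity and $\sigma y\cap y\neq\emptyset$ for all $y$. Each of the $2^c-1$ left vertices therefore lies in a conflict. Now apply \cref{lem:force}.
\end{proof}

\subsection{Two lemmas on points and subspaces}

In this subsection, $q\geq10^4$ and $d\geq10^7$ is even. Let $\PP_d$ be the set of one-dimensional subspaces of $\F_q^{2d}$, called \emph{points}. Then $q^{2d-1}\leq|\PP_d|\leq q^{2d}$. A \emph{flat} is a $d$-dimensional subspace of $\F_q^{2d}$, viewed as a set of $n_d\geq q^{d-1}$ points. If $\Psi$ is a uniformly random flat, then so is $\Psi^\perp$.

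Densities are taken with respect to the uniform measure. For $Y\subseteq\PP_d\times\PP_d$, write $Y_u=\{v\mid(v,u)\in Y\}$. A \emph{partial derangement} of a set $K$ is an injective map from a subset of $K$ to $K$ with no fixed points.

Each product $\Psi\times\Psi^\perp$ avoids the dense set of non-orthogonal pairs. The first lemma says that, for suitable flats, products formed from \emph{different} flats can rarely avoid a dense set.

\begin{lemma}\label{lem:flats}
Let $q^{5d}\leq|K|\leq q^{d^2/30}$. There are flats $(\Psi_k)_{k\in K}$ with the following property. For every $Y\subseteq\PP_d\times\PP_d$ of density at least $q^{-d/10}$, and every partial derangement $\pi$ of $K$, fewer than $q^{-d/10}|K|$ elements $k\in\dom\pi$ satisfy $Y\cap(\Psi_k\times\Psi_{\pi k}^\perp)=\emptyset$.
\end{lemma}
\begin{proof}
Put $\rho=q^{-d/10}$, $p=n_d/|\PP_d|$, and $h=\rho n_d/4$. A random flat contains $t\leq d$ given independent points with probability
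\begin{equation}\label{eq:points}
\prod_{i=0}^{t-1}\frac{q^d-q^i}{q^{2d}-q^i}\leq p^t.
\end{equation}
Distinct points are independent, so for any set $X$ of points, the variance of $|\Psi\cap X|$ is at most its mean. If $X$ has density at least $\rho/2$, the mean is at least $2h$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr[\,|\Psi\cap X|<h\,]\leq2/h\leq q^{-0.8d}.
\end{equation}

Fix $Y$. Let $T$ be the set of $u$ such that $Y_u$ has density at least $\rho/2$. Then $T$ has density at least $\rho/2$. For a flat $\Psi$, put $T(\Psi)=\{u\in T\mid\Psi\cap Y_u=\emptyset\}$. Call $\Psi$ \emph{bad} if $T(\Psi)$ has density greater than $q^{-d/2}$, or if $|\Psi^\perp\cap T|<h$. By~\eqref{eq:cheb} and Markov's inequality, a random flat is bad with probability at most $2q^{-0.3d}$.

Call a pair $(\Psi,\Lambda)$ of flats \emph{empty} if neither is bad and $Y\cap(\Psi\times\Lambda^\perp)=\emptyset$. We claim that two independent random flats form an empty pair with probability at most $q^{-d^2/10}$.

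To see this, fix a flat $\Psi$ that is not bad. If $(\Psi,\Lambda)$ is empty, then $\Lambda^\perp\cap T\subseteq T(\Psi)$, so $|\Lambda^\perp\cap T(\Psi)|\geq h$. Put $t=d/2$. Fewer than $t$ points span at most $q^t\leq h/2$ points. Hence $\Lambda^\perp\cap T(\Psi)$ contains at least $(h/2)^t$ ordered $t$-tuples of independent points. By~\eqref{eq:points}, the expected number of such tuples is at most $(p|T(\Psi)|)^t\leq(q^{-d/2}n_d)^t$. Markov's inequality bounds the probability by
\[
\big(2q^{-d/2}n_d/h\big)^t=\big(8q^{-0.4d}\big)^{d/2}\leq q^{-d^2/10},
\]
as claimed.

Now choose the $\Psi_k$ independently at random, and put $r=\lceil q^{-d/5}|K|\rceil$. The probability that at least $r$ of them are bad is at most $(6q^{-0.3d}|K|/r)^r\leq2^{-r}$. The probability that there are $r$ empty pairs $(\Psi_k,\Psi_l)$ on $2r$ distinct indices is at most $(|K|^2q^{-d^2/10})^r\leq2^{-r}$. There are at most $2^{q^{4d}}$ sets $Y$, and $r\geq q^{4.8d}$. So some choice of flats avoids both events for every $Y$.

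For this choice, consider the pairs $(k,\pi k)$ counted in the lemma. Fewer than $2r$ of them involve a bad flat. The others are empty, and each shares an index with at most two other pairs, so there are fewer than $3r$ of them. Finally, $5r<q^{-d/10}|K|$.
\end{proof}

Let $K_d=\PP_d^{301}$. We write an element as $k=(u_k,v_{k,1},\dots,v_{k,300})$, and put $V_k=\{v_{k,1},\dots,v_{k,300}\}$. The second lemma says that a single point cannot be strongly correlated with all of $300$ independent points.

\begin{lemma}\label{lem:tuples}
Let $Z\subseteq\PP_d\times\PP_d$ have density at most $q^{-d/20}$, and let $\pi$ be a partial derangement of $K_d$. Then at most $2q^{-d/40}|K_d|$ elements $k\in\dom\pi$ satisfy $V_k\times\{u_{\pi k}\}\subseteq Z$.
\end{lemma}
\begin{proof}
Call $u$ \emph{heavy} if $Z_u$ has density greater than $q^{-d/40}$. The heavy points have density at most $q^{-d/40}$. Since $\pi$ is injective, $u_{\pi k}$ is heavy for at most $q^{-d/40}|K_d|$ elements $k$. Any other $k$ counted in the lemma has $V_k\subseteq Z_u$ for some $u$ that is not heavy. The fraction of such $k$ is at most $q^{2d}(q^{-d/40})^{300}\leq q^{-d/40}$.
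\end{proof}

\subsection{A loss that grows with the field}

We now build a system in which $A$ and $B$ are obtained from low-rank matrices by erasing their diagonals. This makes their ranks large, but it will not change $M$.

\begin{proof}[Proof of \cref{thm:lower}, part 2]
Put $D=100d$, $I=K_d$, and $J=K_D$. Then
\[
q^{5d}\leq|J|\leq q^{d^2/30},\qquad q^{5D}\leq|I|\leq q^{D^2/30}.
\]
Apply \cref{lem:flats} twice, to get flats $\Psi_j\leq\F_q^{2d}$ for $j\in J$ and flats $\Phi_i\leq\F_q^{2D}$ for $i\in I$. Define
\begin{align*}
G&=\{(i,j)\in I\times J\mid V_i\cap\Psi_j\neq\emptyset\text{ and }V_j\cap\Phi_i\neq\emptyset\},\\
F&=\{(i,j)\in I\times J\mid u_i\in\Psi_j^\perp\text{ and }u_j\in\Phi_i^\perp\}.
\end{align*}

\paragraph{The matrices.}
Fix a spanning vector for each point, and put
\[
A_0(i',i)=\prod_{r=1}^{300}\langle u_{i'},v_{i,r}\rangle,\qquad
B_0(j',j)=\prod_{r=1}^{300}\langle u_{j'},v_{j,r}\rangle.
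\]
These have ranks at most $(2d)^{300}$ and $(2D)^{300}$. Let $A_1$ and $B_1$ be obtained by setting their diagonals to zero. At most a $300/q\leq0.03$ fraction of the diagonal entries of $A_0$ vanish. So $\rank(A_1)\geq0.97|I|-(2d)^{300}\geq0.9|I|$, and likewise $\rank(B_1)\geq0.9|J|$.

A square matrix of corank $b$ is the upper left corner of an invertible matrix with $b$ more rows and columns. Extend $A_1$ and $B_1$ in this way to invertible matrices $A$ and $B$. The new vertices are isolated in both $G$ and $F$.

\paragraph{The rank of $M$.}
We claim that for all $(i',j')\in F$ and $(i,j)\in G$,
\[
A_1(i',i)B_1(j',j)=A_0(i',i)B_0(j',j).
\]
This is clear if $i'\neq i$ and $j'\neq j$. If $i'=i$, then $u_{j'}\in\Phi_i^\perp$ and some $v_{j,r}$ lies in $\Phi_i$. So $B_0(j',j)=0$, and both sides vanish. The case $j'=j$ is symmetric. Thus $M$ is a submatrix of $A_0\otimes B_0$, and $\rank(M)\leq(4dD)^{300}=(20d)^{600}$.

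\paragraph{Counting conflicts.}
Take any supported pair. It restricts to partial derangements $\sigma$ of $I$ and $\tau$ of $J$, with $|\dom\sigma|\geq0.9|I|$ and $|\dom\tau|\geq0.9|J|$. For $(v,u)\in\PP_d\times\PP_d$, put
\[
I_{v,u}=\{i\in\dom\sigma\mid v\in V_i\text{ and }u_{\sigma i}=u\}.
\]
Let $Y$ be the set of pairs $(v,u)$ with $|I_{v,u}|\geq q^{-5d}|I|$. The sets $I_{v,u}$ with $(v,u)\notin Y$ cover at most $q^{-d}|I|$ elements. Every other $i\in\dom\sigma$ satisfies $V_i\times\{u_{\sigma i}\}\subseteq Y$. By \cref{lem:tuples}, $Y$ has density greater than $q^{-d/20}$.

For $(v,u)\in Y$, put
\[
Z^{v,u}=(\PP_D\times\PP_D)\setminus\bigcup_{i\in I_{v,u}}\big(\Phi_i\times\Phi_{\sigma i}^\perp\big).
\]
Since $|I_{v,u}|\geq q^{-5d}|I|>q^{-D/10}|I|$, the property of the $\Phi_i$ shows that $Z^{v,u}$ has density less than $q^{-D/10}$. Let $Z$ be the union of these sets. Its density is at most $q^{4d-D/10}\leq q^{-D/20}$.

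Apply the property of the $\Psi_j$ to $Y$ and $\tau$, and apply \cref{lem:tuples} with parameter $D$ to $Z$ and $\tau$. We find that at least $|J|/2$ elements $j\in\dom\tau$ satisfy both of the following:
\begin{itemize}
\item some $(v,u)\in Y$ has $v\in\Psi_j$ and $u\in\Psi_{\tau j}^\perp$;
\item some $v'\in V_j$ has $(v',u_{\tau j})\notin Z$.
\end{itemize}
Fix such a $j$. Since $(v',u_{\tau j})\notin Z^{v,u}$, there is $i\in I_{v,u}$ with $v'\in\Phi_i$ and $u_{\tau j}\in\Phi_{\sigma i}^\perp$. The points $v\in V_i\cap\Psi_j$ and $v'\in V_j\cap\Phi_i$ show that $(i,j)\in G$. Also $u_{\sigma i}=u\in\Psi_{\tau j}^\perp$ and $u_{\tau j}\in\Phi_{\sigma i}^\perp$, so $(\sigma i,\tau j)\in F$.

Thus there are at least $|J|/2\geq q^d$ conflicts. Ranks and supports do not change under field extension, so \cref{lem:force} finishes the proof.
\end{proof}

\begin{proof}[Proof of \cref{cor:loss}]
The upper bound follows from \cref{thm:upper}, since $c^2\leq q^{c^2}$. For $q<10^4$ and large $c$, we have $2^c-1\geq q^{c^{1/700}}$. For $q\geq10^4$ and large $c$, let $d$ be the largest even integer with $(20d)^{600}\leq c$. Then $d\geq\max\{10^7,c^{1/700}\}$, and the second part of \cref{thm:lower} applies. An algebraically closed field of positive characteristic contains arbitrarily large finite fields, so there we may fix $d=10^7$ and let $q$ grow.
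\end{proof}

\section{Exact correspondences}\label{sec:exact}

\subsection{Closed properties}

\paragraph{\cref{thm:closed}, restated.}
\textit{Over an infinite field, all closed analogs are inherited on $G$ exactly in these cases: always, for equivalence; when $G$ has no directed $2$-cycle, for congruence; and when $G$ has at most one loop, for conjugation.}

\begin{proof}
For equivalence, congruence and conjugation respectively, define
\[
w(i,j)=ni+j,\qquad w(i,j)=3^i+3^j,\qquad w(i,j)=3^i-3^j.
\]
For each $t\neq0$, the map $\lambda_t:\E_{i,j}\mapsto t^{w(i,j)}\E_{i,j}$ is given by the action of diagonal matrices. Under the stated conditions, $w$ is injective on $G$.

Let $Q$ be a closed analog of $P$, and let $\cS\leq\cS_G$ lie in $Q$. By Gaussian elimination, $\cS$ has a basis $X_1,\dots,X_d$ in which the nonzero entries of least weight occupy distinct positions $g_1,\dots,g_d\in G$ and equal $1$. Each $X_k(t)=t^{-w(g_k)}\lambda_t(X_k)$ is a polynomial in $t$, with $X_k(0)=\E_{g_k}$. For $t\neq0$, these matrices span $\lambda_t(\cS)\in Q$. Since $Q$ is closed and $\F$ is infinite, their span at $t=0$ lies in $Q$ too. Hence $\{g_1,\dots,g_d\}$ is a subgraph of $G$ in $P$ with $\dim\cS$ edges.

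Conversely, suppose $G$ has a directed $2$-cycle. For congruence, let $Q$ say that all matrices are symmetric. This is a closed analog of having no arcs other than loops. The symmetric matrices in $\cS_G$ form a space whose dimension exceeds the number of loops, so $Q$ is not inherited on $G$.

Suppose instead that $G$ has $\ell\geq2$ loops. For conjugation, let $Q$ say that all matrices have trace zero. This is a closed analog of having no loops, and $\Codim_Q(G)=1<\ell$.
\end{proof}

\begin{example}
Let $G$ be a loopless directed graph and let $\F$ be infinite. For a subgraph $H$ of $G$, the matrices in $\cS_H$ commute exactly when $H$ has no walk of length $2$. This happens exactly when $H$ lies in a directed cut. So the largest dimension of a commuting subspace of $\cS_G$ equals the size of a maximum directed cut of $G$. When $G$ is complete this is $\lfloor n^2/4\rfloor$, which is Schur's bound~\cite{Sch} with the scalar matrices removed.
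\end{example}

\subsection{Unitary equivalence}

\paragraph{\cref{thm:unitary}, restated.}
\textit{For unitary equivalence over $\C$, we have $\Codim_{Q_P}(G)=\Del_P(G)$ for all $P$ and $G$.}

\begin{proof}
Permutation matrices are unitary, so~\eqref{eq:chain} still holds. Consider a system in which $A$ and $B$ are unitary. The matrices $(|A(i',i)|^2)$ and $(|B(j',j)|^2)$ are doubly stochastic. By Birkhoff's theorem, they are the expected permutation matrices of some random permutations $\sigma$ and $\tau$, which we take to be independent. The expected number of conflicts is then $\sum_{f,g}|M(f,g)|^2$.

Now $M$ is a submatrix of the unitary matrix $A\otimes B$, so its singular values are at most $1$. The sum is therefore at most $\rank(M)$. By~\eqref{eq:kernel}, $\Del_P(G)\leq\Codim_{Q_P}(G)$.
\end{proof}

\subsection{The induced correspondence}

Let $T_L$ and $T_R$ be matrices whose rows are bases of $L\leq\F^m$ and $R\leq\F^n$. The induced subspace $\cS[L,R]=T_L\cS T_R^t$ has \emph{order} $\dim L+\dim R$. The argument given for bounded rank in~\cite[Section 3.2]{LQW} applies to every property, and we record this for completeness.

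\begin{proposition}
Let $Q$ be any analog of $P$ for equivalence, over any field. The largest order of an induced subspace of $\cS_G$ in $Q$ equals the largest number of vertices in an induced subgraph of $G$ in $P$.
\end{proposition}
\begin{proof}
Taking $L$ and $R$ to be coordinate subspaces gives one inequality. For the other, suppose $\cS_G[L,R]\in Q$. Let $I$ and $J$ index column bases of $T_L$ and $T_R$. The matrices in $\cS_G$ supported on $I\times J$ give a subspace of $\cS_G[L,R]$ that is equivalent to $\cS_{G[I\cup J]}$. So $G[I\cup J]\in P$, and it has $\dim L+\dim R$ vertices.
\end{proof}

\end{document}
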